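\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
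\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A linear dimension gap for Anosov subgroups of $\SO_0(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $q\geq 2$. We show that a subgroup of $\SO_0(p,q)$ which is Anosov for the first and the last simple root has virtual cohomological dimension at most $\theta_q\,p+O(q^2)$, for an explicit $\theta_q<1$; for instance $\theta_2=8/9$. This applies to all subgroups that are Anosov for the minimal parabolic. The best previous bound was $p-1$. For infinitely many $p$ the full flag variety contains transverse spheres of dimension $p-1$, so the restriction cannot be detected by transversality. We prove it by constructing a vector field on the locally symmetric space whose flow contracts volumes. On the way we show that every $\HH^{p,q-1}$-convex cocompact group virtually preserves a complete spacelike cone in $\R^{p,q}$.
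\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Anosov subgroups were introduced by Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. They depend on the choice of a set $\Theta$ of simple roots of a semisimple Lie group $G$. A $P_\Theta$-Anosov subgroup $\Gamma$ is Gromov hyperbolic, and its boundary embeds in the flag variety $G/P_\Theta$ as a set of pairwise transverse flags. Enlarging $\Theta$ makes the condition stronger, and one expects it to make the possible groups smaller. The best known form of this expectation is Sambarino's question, which asks whether Borel Anosov subgroups of $\SL(d,\R)$ are virtually free or surface groups. For $\SO_0(p,q)$, Kineider--Troubat \cite{KT24} obtained this conclusion in some of the split cases $p=q$ and $p=q+1$. They also showed that it fails for the minimal parabolic $P_{1,\dots,q}$ when $p\geq 3q+1$. For large $p$ the problem is therefore quantitative.

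\begin{question}
How large can the virtual cohomological dimension of a $P_{1,\dots,q}$-Anosov subgroup of $\SO_0(p,q)$ be?
\end{question}

Assume $p>q$. Guichard--Wienhard \cite[Proposition 8.3]{GW12} proved that $\vcd\Gamma\leq p$ if $\Gamma$ is $P_1$-Anosov or $P_q$-Anosov. The $P_1$-Anosov groups attaining this bound make up the higher higher Teichm\"uller spaces of Beyrer--Kassel \cite{BK25}. Recently Li showed that imposing both roots costs at least one dimension.

\begin{theorem}[Li \cite{Li26}]\label{th:Li}
Let $p>q\geq 2$. If $\Gamma\subset\SO_0(p,q)$ is both $P_1$-Anosov and $P_q$-Anosov, then $\vcd\Gamma\leq p-1$.
\end{theorem}

The proof of Theorem \ref{th:Li} is specific to the extremal case, where the limit set is a Lipschitz sphere. The restrictions of \cite{CT20,Dey22,DGR23,KT24,ER25,KN26} come from the topology of transverse sets. Transversality gives nothing more here: for each $q$ and infinitely many $p$, the full flag variety contains a transverse sphere of dimension $p-1$ (Proposition \ref{prop:sphere}).

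We show that the second root costs a definite proportion of the dimension. Throughout the paper,
\[
\varepsilon_q=\frac{4(q-1)}{q(q+2)^2},\qquad\text{so that}\quad \varepsilon_2=\frac18,\quad\varepsilon_3=\frac{8}{75},\quad\varepsilon_4=\frac1{12}.
\]

\begin{theoremletter}\label{th:A}
Let $p>q\geq 2$ and let $\Gamma$ be a $P_\Theta$-Anosov subgroup of $\SO_0(p,q)$, where $\Theta$ contains $1$ and $q$. Then
\[
\vcd\Gamma<\frac{p+5q^2}{1+\varepsilon_q}.
\]
In particular, a $P_{1,2}$-Anosov subgroup of $\SO_0(p,2)$ satisfies $\vcd\Gamma<\frac89(p+20)$.
\end{theoremletter}

The last root is used only through the fact that $\Gamma$ acts properly on the pseudo-hyperbolic space $\HH^{p,q-1}$ of negative lines in $\R^{p,q}$. Theorem \ref{th:A} is thus a special case of the following statement.

\begin{theoremletter}\label{th:B}
Let $p\geq q\geq2$ and let $\Gamma$ be a $P_1$-Anosov subgroup of $\SO_0(p,q)$ which acts properly on $\HH^{p,q-1}$. Then $(1+\varepsilon_q)\vcd\Gamma<p+5q^2$.
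\end{theoremletter}

The first root is used through an equivariant form of Kirszbraun's extension theorem. Call \emph{complete spacelike cone} the graph in $\R^{p,q}$ of a positively homogeneous $1$-Lipschitz map $\R^p\to\R^q$. The groups in the next statement are the non-elementary $\HH^{p,q-1}$-convex cocompact groups of Danciger--Gu\'eritaud--Kassel \cite{DGK18}.

\begin{theoremletter}\label{th:C}
Let $p\geq q\geq 2$ and let $\Gamma$ be a non-elementary $P_1$-Anosov subgroup of $\SO_0(p,q)$ with negative limit set. Then a subgroup of index at most two of $\Gamma$ preserves a complete spacelike cone.
\end{theoremletter}

To prove Theorem \ref{th:B} we look for a $\Gamma$-invariant vector field on the symmetric space whose flow contracts $j$-dimensional volumes. This way of bounding the dimension is due to Connell--McReynolds--Wang \cite{CMW23}, following Besson--Courtois--Gallot \cite{BCG95} and Kapovich \cite{Kap09}. Their fields and maps are built from Patterson--Sullivan measures and give bounds in terms of a critical exponent. We build two fields from Lebesgue and Gaussian measures, whose moments are known exactly. The first field comes from the proper action. When $j$ is close to $p$, it contracts every $j$-plane except those which resemble the tangent space of a complex or quaternionic hyperbolic space. The second field is the average slope of the cone of Theorem \ref{th:C}, and it contracts these exceptional planes. A linear combination of the two contracts all planes.

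These results do not answer the Question completely. We do not expect $\varepsilon_q$ to be optimal, and Theorem \ref{th:A} improves on Theorem \ref{th:Li} only when $p$ is large compared with $q$ (from $p=169$ on when $q=2$). In particular it says nothing about the split groups.

Section \ref{sec:prelim} fixes the notation and proves the criterion on vector fields. Section \ref{sec:cone} proves Theorem \ref{th:C}. Section \ref{sec:fields} constructs and estimates the two fields. Section \ref{sec:proof} proves Theorems \ref{th:A} and \ref{th:B}, and Section \ref{sec:examples} gives examples showing the role of the hypotheses.

\section{The symmetric space and the Anosov subgroups of \texorpdfstring{$\SO_0(p,q)$}{SO(p,q)}}\label{sec:prelim}

\subsection{Conventions and notations}

Let $p\geq q\geq 2$, and let $V=\R^{p,q}$ with its bilinear form $B$ of signature $(p,q)$. The symmetric space $X$ is the set of negative definite $q$-planes of $V$. A point $o\in X$ gives an orthogonal splitting $V=V_o^+\oplus V_o^-$, where $V_o^-=o$. It also gives a Euclidean product $\langle\cdot,\cdot\rangle$ on $V$, with norm $|\cdot|_o$, for which the splitting is orthogonal and
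\[
B(x+y,x'+y')=\langle x,x'\rangle-\langle y,y'\rangle\qquad(x,x'\in V_o^+,\ y,y'\in V_o^-).
\]
We drop the index $o$ when the point is fixed. For linear maps, $\langle A,A'\rangle=\tr(A^TA')$ and $\|A\|$ is the associated Hilbert--Schmidt norm.

We identify $T_oX$ with $\Hom(V^-,V^+)$ endowed with this product. For $x\in V^+$ and $y\in V^-$, we write $x\otimes y\in T_oX$ for the map $e\mapsto\langle y,e\rangle x$. A tangent vector $A$ corresponds to the element $\hat A(x+y)=Ay+A^Tx$ of $\mathfrak{so}(p,q)$. The isometries $\exp(t\hat A)$ realize parallel transport along the geodesic $t\mapsto\exp(t\hat A)o$. So if $Z(o,\mathcal D)\in T_oX$ depends $\SO_0(p,q)$-equivariantly on $o$ and on some additional datum $\mathcal D$, then
\begin{equation}\label{eq:nabla}
\nabla_AZ(\cdot,\mathcal D)=\frac{d}{dt}\Big|_{t=0}Z\big(o,\exp(-t\hat A)\mathcal D\big).
\end{equation}

\subsection{Anosov subgroups}

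For $g\in\SO_0(p,q)$, let $\lambda_1(g)\geq\dots\geq\lambda_q(g)\geq0$ be the logarithms of its $q$ largest singular values. A finitely generated subgroup $\Gamma$ is \emph{$P_1$-Anosov} if $\lambda_1-\lambda_2$ grows at least linearly with the word length. When $p>q$, it is \emph{$P_q$-Anosov} if $\lambda_q$ does. We use the following known facts about an infinite $P_1$-Anosov subgroup $\Gamma$.

\begin{enumerate}
\item[(F1)] The group $\Gamma$ is hyperbolic. Its \emph{limit set} $\Lambda$ is an invariant compact set of pairwise non-orthogonal isotropic lines, homeomorphic to $\partial\Gamma$. Every sequence of distinct elements of $\Gamma$ has a subsequence along which $\gamma_n/\|\gamma_n\|$ converges to a rank one map with image $\ell^+$ and kernel $(\ell^-)^\perp$, where $\ell^\pm\in\Lambda$. See \cite{GW12,GGKW17,BPS19}.
\item[(F2)] If $\Lambda$ is connected, then it is negative or positive \cite[Section 1]{DGK18}. Here $\Lambda$ is \emph{negative} (resp. \emph{positive}) if one can choose an open half-line in each of its lines so that $B<0$ (resp. $B>0$) on any two distinct half-lines.
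\item[(F3)] We have $\vcd\Gamma=\dim\partial\Gamma+1$, see \cite{BM91}.
\end{enumerate}

When $\Lambda$ is negative, we denote by $\tilde\Lambda\subset V$ the union of the chosen half-lines. One half-line determines all the others. So $\tilde\Lambda$ is unique up to sign, and it is preserved by a subgroup of index at most two. The set $\tilde\Lambda\cup\{0\}$ is closed.

\subsection{Vector fields and cohomological dimension}

Let $Z$ be a vector field on $X$ and let $\A\subset T_oX$ be a subspace with orthonormal basis $(A_\alpha)$. We set
\[
\dv_\A Z=\sum_\alpha\langle A_\alpha,\nabla_{A_\alpha}Z\rangle.
\]
This is the rate at which the flow of $Z$ expands the volume of $\A$. The following lemma is the argument of \cite{Kap09,CMW23}, which we recall since our fields are different.

\begin{lemma}\label{lem:flow}
Let $\Gamma$ be a torsion-free $P_1$-Anosov subgroup and let $j\geq1$. Assume that there are a bounded smooth $\Gamma$-invariant vector field $Z$ on $X$ and $c>0$ such that $\dv_\A Z\leq-c$ for every $j$-plane $\A$ tangent to $X$. Then $\cd\Gamma<j$.
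\end{lemma}

\begin{proof}
The orbit map of $\Gamma$ is a quasi-isometric embedding, and in a torsion-free hyperbolic group the stable lengths of nontrivial elements are bounded below. Hence the injectivity radius of $M=\Gamma\backslash X$ is bounded below. Cover $M$ with bounded multiplicity by small convex balls centred on a net. A partition of unity gives a Lipschitz homotopy equivalence $\psi$ from $M$ to the nerve $\mathcal N$ of this cover, which is finite-dimensional.

Let $L$ be a finite simplicial complex and $h:L\to M$ a piecewise smooth homotopy equivalence. The flow $\phi_t$ of $Z$ is complete, and it multiplies $j$-volumes by at most $e^{-ct}$. So the image of the $j$-skeleton $L^{(j)}$ under $h_t=\psi\circ\phi_t\circ h$ has $j$-dimensional measure $O(e^{-ct})$.

We push this image into $\mathcal N^{(j)}$ by successive radial projections from well chosen interior points of the simplices, as in \cite{FF60}. This multiplies its measure by a constant depending only on $\dim\mathcal N$. For large $t$ the result misses an interior point of every $j$-simplex, so $h_t|_{L^{(j)}}$ is homotopic to a map into $\mathcal N^{(j-1)}$. For every $\Gamma$-module $\mathcal M$, the induced map $H^j(\mathcal N;\mathcal M)\to H^j(L^{(j)};\mathcal M)$ is therefore zero. It is also injective, because $h_t$ is a homotopy equivalence and restriction to the $j$-skeleton is injective in degree $j$. Thus $H^j(\Gamma;\mathcal M)=0$ for all $\mathcal M$, which means that $\cd\Gamma<j$.
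\end{proof}

\section{Invariant spacelike cones}\label{sec:cone}

\begin{definition}
A \emph{complete spacelike cone} is a subset $\Sigma\subset V$ which, for every $o\in X$, is the graph of a $1$-Lipschitz map $G_o:V_o^+\to V_o^-$ such that $G_o(tx)=tG_o(x)$ for $t\geq0$.
\end{definition}

A negative limit set is a partial graph of this kind. Kirszbraun's theorem extends Lipschitz maps one point at a time, which destroys the invariance. We get around this by enlarging a convex set instead of a graph. The idea of obtaining maximal graphs from self-dual convex functions comes from the theory of monotone operators, see \cite{Sva03,Sim08}. An equivariant Kirszbraun theorem for maps between hyperbolic spaces was proved by other means in \cite{GK17}.

In this section, $\Gamma$ is a non-elementary $P_1$-Anosov subgroup with negative limit set, and we assume that it preserves $\tilde\Lambda$. For $K\subset V$, set
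\[
K^\circ=\{w\in V: B(w,w')\leq1\text{ for all }w'\in K\}.
\]

\subsection{A self-polar convex set}

\begin{proposition}\label{prop:polar}
There is a $\Gamma$-invariant closed convex set $K\subset V$ with $K=K^\circ$.
\end{proposition}

\begin{proof}
Consider the $\Gamma$-invariant closed convex sets $K$ with $\tilde\Lambda\subset K\subset K^\circ$. The closed convex hull of $\tilde\Lambda$ is one of them, and so is the closure of the union of any chain of them. By Zorn's lemma there is a maximal one, which we call $K$. It contains $0$. By maximality,
\begin{equation}\label{eq:max}
\text{if $w\in K^\circ$ and $B(w,\gamma w)\leq1$ for all $\gamma\in\Gamma$, then $w\in K$.}
\end{equation}
Indeed $B\leq 1$ on pairs of points of $K\cup\Gamma w$, and hence on pairs of points of its closed convex hull.

Let $\Omega=\{w: B(w,\xi)<0\text{ for all }\xi\in\tilde\Lambda\}$. We claim that $\sup_\gamma B(w,\gamma w)<\infty$ for $w\in\Omega$. Otherwise there are distinct elements $\gamma_n$ with $B(w,\gamma_nw)>0$. By (F1) we may assume that $\gamma_n/\|\gamma_n\|$ converges to a map $T=\pm B(\cdot,\xi^-)\,\xi^+$ with $\xi^\pm\in\tilde\Lambda$. Since $T$ maps $\tilde\Lambda$ into $\tilde\Lambda\cup\{0\}$, the sign is a minus. So
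\[
B(w,Tw)=-B(w,\xi^-)B(w,\xi^+)<0,
\]
which is a contradiction.

Now let $w\in K^\circ\cap\Omega$. The segment $[0,w]$ lies in $K^\circ$. By the claim and \eqref{eq:max}, we have $sw\in K$ for small $s>0$. Let $s\in(0,1]$ be maximal with $sw\in K$. For all $\gamma\in\Gamma$,
\[
B\big(\sqrt s\,w,\gamma(\sqrt s\,w)\big)=B\big(w,\gamma(sw)\big)\leq1.
\]
So $\sqrt s\,w\in K$ by \eqref{eq:max}, which forces $s=1$. Thus $K^\circ\cap\Omega\subset K$.

Finally let $w\in K^\circ$ be arbitrary. As $\tilde\Lambda$ is a cone contained in $K$, we have $B(w,\xi)\leq0$ for all $\xi\in\tilde\Lambda$. The sum $w_0$ of two non-collinear vectors of $\tilde\Lambda$ lies in $K\cap\Omega$. So $(1-t)w+tw_0\in K^\circ\cap\Omega\subset K$ for $0<t\leq1$, and $w\in K$ because $K$ is closed.
\end{proof}

\subsection{Construction of the cone}

\begin{proof}[Proof of Theorem \ref{th:C}]
We pass to the subgroup preserving $\tilde\Lambda$ and take $K$ as in Proposition \ref{prop:polar}. Since $K=K^\circ$, its gauge is also its support function:
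\[
N(w)=\inf\{t>0:w\in tK\}=\sup_{w'\in K}B(w,w')\in[0,\infty].
\]
The function $F=N^2/2$ is convex, lower semicontinuous and $\Gamma$-invariant, and it satisfies
\begin{equation}\label{eq:selfdual}
\sup_{w'\in V}\big(B(w,w')-F(w')\big)=\sup_{t>0}\big(tN(w)-t^2/2\big)=F(w).
\end{equation}
Let $\Sigma=\{w\in V: 2F(w)=B(w,w)\}$. This set is invariant under $\Gamma$ and under positive scaling. For $w,w'\in\Sigma$, equation \eqref{eq:selfdual} gives $2B(w,w')\leq B(w,w)+B(w',w')$, that is, $B(w-w',w-w')\geq0$. So for every $o$, the set $\Sigma$ is the graph of a $1$-Lipschitz map defined on a subset of $V^+$. It remains to show that this subset is all of $V^+$.

For $x\in V^+$, set
\[
h(x)=\inf_{y\in V^-}\big(F(x+y)+|y|^2/2\big).
\]
We compute the Legendre transform $h^*$ of $h$ by Fenchel's duality theorem \cite[Theorem 16.4]{Roc70}, which applies because $x+y\mapsto|y|^2/2$ is finite everywhere. Together with \eqref{eq:selfdual}, it gives
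\begin{align*}
h^*(x')&=\sup_{x,y}\big(\langle x,x'\rangle-F(x+y)-|y|^2/2\big)\\
&=\min_{y'}\ \sup_{x,y}\big(\langle x,x'\rangle-\langle y,y'\rangle-F(x+y)+|y'|^2/2\big)\\
&=\min_{y'}\big(F(x'+y')+|y'|^2/2\big).
\end{align*}
So $h^*=h$, and the infimum defining $h$ is attained. Young's inequality gives $h\geq|\cdot|^2/2$, and taking Legendre transforms gives the reverse inequality. Hence for every $x$ there is $y$ with $2F(x+y)=|x|^2-|y|^2$, that is, with $x+y\in\Sigma$.
\end{proof}

\section{Two invariant vector fields}\label{sec:fields}

\subsection{The defect of a tangent plane}

Let $\A\subset T_oX$ be a subspace of dimension $j\geq1$, and let $P$ be the orthogonal projection of $T_oX$ onto $\A$. For $y,y'\in V^-$, define $P(y,y')\in\End(V^+)$ by
\[
\langle x,P(y,y')x'\rangle=\langle x\otimes y,P(x'\otimes y')\rangle.
\]
Its operator norm is at most $|y||y'|$, and its transpose is $P(y',y)$. Given an orthonormal basis $(e_i)$ of $V^-$, we write $P_{il}=P(e_i,e_l)$ and
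\[
S_{il}=\frac{P_{il}+P_{li}}2-\frac{j}{pq}\,\delta_{il}\,\Id.
\]
The operators $S_{il}=S_{li}$ are symmetric. Since $\tr P=j$, we have $\sum_i\tr S_{ii}=0$.

\begin{definition}
The \emph{defect} of $\A$ is $\sigma(\A)=\sum_{i,l}\|S_{il}\|^2$. It does not depend on the basis.
\end{definition}

For example, the defect vanishes on the tangent spaces of the symmetric spaces of $\mathrm U(n,1)\subset\SO_0(2n,2)$ and of $\mathrm{Sp}(n,1)\subset\SO_0(4n,4)$.

\begin{lemma}\label{lem:moments}
Let $n\in V^+$ and $e\in V^-$ be independent uniform unit vectors. Let $R=P(n\otimes e)$ and $a=j/(pq)$. Then
\[
\E\|R\|^2=a\qquad\text{and}\qquad \E|Re|^2\geq a^2+\frac{2\,\sigma(\A)}{pq(q+2)}.
\]
\end{lemma}

\begin{proof}
The covariance of $n\otimes e$ is $\Id/(pq)$, which gives the first identity. Write $e=\sum t_ie_i$. Then $Re=P(e,e)n$ and $P(e,e)=a\,\Id+\sum_{i,l}t_it_lS_{il}$. The trace of the last sum has mean zero. The fourth moments of $e$ are
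\[
\E[t_it_lt_kt_m]=\frac{\delta_{il}\delta_{km}+\delta_{ik}\delta_{lm}+\delta_{im}\delta_{lk}}{q(q+2)}.
\]
Therefore
\[
p\,\E|Re|^2=\E\|P(e,e)\|^2=pa^2+\frac{\|\sum_iS_{ii}\|^2+2\sigma(\A)}{q(q+2)}.\qedhere
\]
\end{proof}

\subsection{The field of a proper action}

\begin{proposition}\label{prop:Y}
Let $\Gamma\subset\SO_0(p,q)$ be a torsion-free discrete subgroup acting properly on $\HH^{p,q-1}$. There is a bounded smooth $\Gamma$-invariant vector field $Y$ on $X$ such that, for every $j\geq 1$ and every $j$-plane $\A$,
\[
\dv_\A Y\leq\frac{p-j}2-\frac{p\,\sigma(\A)}{j(q+2)}+\frac32q^2.
\]
\end{proposition}

\begin{proof}
\emph{Construction.} The action on $\HH^{p,q-1}$ is free and has a Borel fundamental domain. For each line $\ell$ of this domain we choose, in a Borel way, a negative $q$-plane $\pi(\ell)$ containing $\ell$. We then extend by equivariance. This gives a $\Gamma$-equivariant Borel map $\pi:\HH^{p,q-1}\to X$ with $\ell\subset\pi(\ell)$.

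For $o\in X$, the plane $\pi(\ell)$ is the graph of a map $f=f_o(\ell)\in\Hom(V_o^-,V_o^+)$ of operator norm less than $1$. Let $\nu_o$ be the round measure of $|\cdot|_o$ on $\mathbb P(V)$, restricted to $\HH^{p,q-1}$ and normalized to have mass one. All the norms $|\cdot|_o$ define the same volume on $V$, so
\[
\frac{d\nu_{o'}}{d\nu_o}(\R w)=\Big(\frac{|w|_o}{|w|_{o'}}\Big)^{p+q}.
\]
We set
\[
Y(o)=\int f_o(\ell)\,d\nu_o(\ell)\in T_oX.
\]
This field is $\Gamma$-invariant and has norm at most $\sqrt q$. The map $f$ depends smoothly on $o$ and on the plane, which ranges in the compact set of negative semi-definite $q$-planes. So $Y$ is smooth and may be differentiated under the integral.

\emph{Derivative.} The element $\exp(-t\hat A)$ sends the graph of $f$ to the graph of $f+t(-A+fA^Tf)+O(t^2)$. Let $x+y$ be a unit vector spanning $\ell$. The logarithmic derivative of the density at $\ell$ in the direction $A$ is $2(p+q)\langle A,x\otimes y\rangle$. By \eqref{eq:nabla},
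\begin{equation}\label{eq:divY}
\dv_\A Y=-j+\int\sum_\alpha\langle A_\alpha,fA_\alpha^Tf\rangle\,d\nu_o+(p+q)\int2\langle f,P(x\otimes y)\rangle\,d\nu_o.
\end{equation}

\emph{The first integral.} We have $\langle A,fA^Tf\rangle=\tr\big((A^Tf)^2\big)$, which is at most the squared norm of the symmetric part of $A^Tf$. As a function of $A$, the latter is a quadratic form of rank at most $q(q+1)/2$, bounded by $\|A\|^2$. So the first integral in \eqref{eq:divY} is at most $q(q+1)/2$.

\emph{The second integral.} Write $x=|x|n$ and $y=|y|e$, and let $R=P(n\otimes e)$. Since $\ell\subset\pi(\ell)$, we have $fe=(|x|/|y|)\,n$ with $|x|<|y|$. Moreover $\langle n,Re\rangle=\|R\|^2$. Splitting $V^-$ as $\R e\oplus e^\perp$ gives
\[
\langle f,R\rangle\leq L(n,e):=\|R\|^2+\sqrt{(q-1)\big(\|R\|^2-|Re|^2\big)}.
\]
The right-hand side no longer involves $\pi$. Since $\|R\|^2\leq|Re|$, the Cauchy--Schwarz inequality gives $0\leq L\leq\sqrt q\,\|R\|\leq\sqrt q$. We have $2|x||y|\leq1$, and under $\nu_o$ the vectors $n$ and $e$ are independent and uniform, up to a common sign. So the last term of \eqref{eq:divY} is at most
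\[
(p+q)\,\E L\leq p\,\E L+q^{3/2}.
\]
We now use the inequality $2\sqrt{(q-1)u}\leq(q-1)a+u/a$ with $a=j/(pq)$. By Lemma \ref{lem:moments},
\[
\E L\leq a+\frac{(q-1)a}2+\frac{1-a}2-\frac{\sigma(\A)}{apq(q+2)}=\frac{j+p}{2p}-\frac{\sigma(\A)}{j(q+2)}.
\]
The proposition follows, because $q(q+1)/2+q^{3/2}\leq\frac32q^2$ for $q\geq2$.
\end{proof}

\subsection{The field of a spacelike cone}

\begin{proposition}\label{prop:W}
Let $\Gamma\subset\SO_0(p,q)$ preserve a complete spacelike cone $\Sigma$. There is a bounded smooth $\Gamma$-invariant vector field $W$ on $X$ such that, for every $j\geq 1$ and every $j$-plane $\A$,
\[
\dv_\A W\leq-\frac{q-1}{2q}\,j+\frac{q+2}{4j}\Big(p\,\sigma(\A)+2(p+2)q^2\Big)+\sqrt2\,q^2.
\]
\end{proposition}

In this subsection $x$ is a standard Gaussian vector of $V_o^+$, and $G=G_o$ is the map whose graph is $\Sigma$. We define
\[
W(o)=\E[x\otimes G(x)]\in T_oX.
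\]
This field is $\Gamma$-invariant. Gaussian integration by parts shows that $W(o)$ is the transpose of the average slope $\E[dG]$. In particular $\|W\|\leq\sqrt q$.

\begin{lemma}\label{lem:derW}
The field $W$ is smooth, and $\nabla_AW=-A+\E\big[x\otimes dG_x(AG(x))\big]$.
\end{lemma}

\begin{proof}
For $g\in\SO_0(p,q)$ near the identity, let $\psi_g^\pm(x)\in V^\pm$ be the components of $g(x+G(x))$. The map $\psi_g^+$ fixes $0$ and differs from the identity by a map with small Lipschitz constant, so it is bi-Lipschitz. Let $\varphi$ be the Gaussian density. By change of variables, the field associated with $g\Sigma$ takes at $o$ the value
\[
\int_{V^+}\psi_g^+(x)\otimes\psi_g^-(x)\ \varphi\big(\psi_g^+(x)\big)\,\det\big(d\psi_g^+(x)\big)\,dx.
\]
The integrand is smooth in $g$, and its derivatives in $g$ have locally uniform Gaussian decay in $x$. So $W$ is smooth.

Let $G^t$ be the map whose graph is $\exp(-t\hat A)\Sigma$. Then
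\[
G^t(x)=G\big(x+tAG(x)\big)-tA^Tx+O(t^2|x|).
\]
So $|G^t(x)-G(x)|=O(|t||x|)$. At almost every $x$, the derivative of $G^t(x)$ at $t=0$ is $dG_x(AG(x))-A^Tx$. The formula follows from \eqref{eq:nabla}, dominated convergence and the identity $\E[x\otimes A^Tx]=A$.
\end{proof}

Let $b=\E[G(x)]$ and $D=G-b$. Since $|G(x)|\leq|x|$, we have $|b|\leq\sqrt p$. We choose the orthonormal basis of $V^-$ so that
\[
b=r\sqrt p\;e_1,\qquad 0\leq r\leq1.
\]
Let $G_i$ and $b_i$ be the coordinates of $G$ and $b$. Define
\[
H_i=\E[\nabla G_i(x)\,x^T]\in\End(V^+),\qquad \rho_i(x)=\nabla G_i(x)-H_ix.
\]
Thus $x\mapsto H_ix$ is the orthogonal projection of $\nabla G_i$ onto the linear maps, for the Gaussian $L^2$ product. We write $H^0$ for the traceless part of an endomorphism $H$.

\begin{lemma}\label{lem:gauss}
The following hold.
\begin{enumerate}
\item The operator $H_i$ is symmetric, with $\tr H_i=b_i$ and $\|H_i\|\leq1$.
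\item We have $\|H_i^0\|^2+\E|\rho_i|^2\leq1-b_i^2/p$.
\item Each $G_i$ has variance at most $1$, and $\E\big[|x|^2|D|^2\big]\leq(p+2)q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives $H_i=\E[G_i(x)(xx^T-\Id)]$, which is symmetric. Euler's identity $\langle\nabla G_i(x),x\rangle=G_i(x)$ gives $\tr H_i=b_i$. By Pythagoras,
\[
\|H_i\|^2+\E|\rho_i|^2=\E|\nabla G_i|^2\leq1,
\]
and $\|H_i\|^2=\|H_i^0\|^2+b_i^2/p$. This proves (1) and (2).

The Gaussian Poincar\'e inequality bounds the variance of $G_i$ by $\E|\nabla G_i|^2\leq 1$. Hence $\E|D|^2\leq q$. If $\phi$ is positively homogeneous of degree $k$, then $\E[|x|^2\phi]=(p+k)\,\E\phi$. So
\[
\E\big[|x|^2|D|^2\big]=(p+2)\,\E|G|^2-2(p+1)|b|^2+p|b|^2=(p+2)\,\E|D|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:W}]
By Lemma \ref{lem:derW},
\[
\dv_\A W=-j+\sum_i\E\big\langle\nabla G_i\otimes G,\,P(x\otimes e_i)\big\rangle=-j+\sum_i\E\big\langle\nabla G_i,\,P(G,e_i)x\big\rangle.
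\]
Using $G=b+D$ and $\nabla G_i=H_ix+\rho_i$, we write the last sum as $T_1+T_2+T_3$, where
\[
T_1=\sum_i\langle H_i,P(b,e_i)\rangle,\qquad T_2=\sum_i\E\langle\rho_i,P(D,e_i)x\rangle,\qquad T_3=\sum_i\E\langle H_ix,P(D,e_i)x\rangle.
\]

The main term is $T_1$. Because $H_i$ is symmetric, only the symmetric part of $P_{1i}$ contributes, and this is why the defect appears:
\[
T_1=r^2\tr P_{11}+r\sqrt p\sum_i\langle H_i^0,S_{1i}^0\rangle.
\]
We have $\tr P_{11}=j/q+\tr S_{11}$. Let $\tau=\big(\sum_i(\tr S_{ii})^2\big)^{1/2}$. The numbers $\tr S_{ii}$ add up to zero, so $\tr S_{11}\leq\tau\sqrt{(q-1)/q}$. As $r\leq1$, we get
\[
T_1\leq\frac{r^2j}q+r\sqrt{\frac{q-1}q}\;\tau+\sum_i\|H_i^0\|\cdot\sqrt p\,\|S_{1i}^0\|.
\]
Next, $|P(D,e_i)x|\leq|D||x|$, so Lemma \ref{lem:gauss}(3) gives
\[
T_2\leq\sum_i\big(\E|\rho_i|^2\big)^{1/2}\cdot\sqrt{(p+2)q}.
\]
Finally, a quadratic form $\langle x,Mx\rangle$ has variance at most $2\|M\|^2$, and $\|H_iP_{li}\|\leq1$. So
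\[
T_3=\sum_{i,l}\Cov\big(G_l,\langle x,H_iP_{li}x\rangle\big)\leq\sqrt2\,q^2.
\]

We apply the Cauchy--Schwarz inequality to all the products in the bounds for $T_1$ and $T_2$ at once, with weights $c_1=1$ and $c_i=1/2$ for $i>1$. This gives $T_1+T_2\leq r^2j/q+\kappa u$, where
\begin{align*}
\kappa^2&=r^2\,\frac{q-1}q+\sum_ic_i\big(\|H_i^0\|^2+\E|\rho_i|^2\big),\\
u^2&=\tau^2+\sum_ic_i^{-1}\big(p\,\|S_{1i}^0\|^2+(p+2)q\big).
\end{align*}
By Lemma \ref{lem:gauss}(2),
\[
\kappa^2\leq r^2\,\frac{q-1}q+(1-r^2)+\frac{q-1}2=\frac{q+1}2-\frac{r^2}q.
\]
We have $p\|S_{il}\|^2=p\|S_{il}^0\|^2+(\tr S_{il})^2$, and $S_{1i}$ occurs twice in $\sigma(\A)$ when $i>1$. Hence
\[
u^2\leq p\,\sigma(\A)+2(p+2)q^2.
\]
Since $\kappa u\leq\frac{j}{q+2}\kappa^2+\frac{q+2}{4j}u^2$, we obtain
\[
\dv_\A W\leq j\Big(-1+\frac{r^2}q+\frac1{q+2}\Big(\frac{q+1}2-\frac{r^2}q\Big)\Big)+\frac{q+2}{4j}\,u^2+\sqrt2\,q^2.
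\]
The coefficient of $j$ increases with $r$, and at $r=1$ it equals $-(q-1)/(2q)$. This proves the proposition.
\end{proof}

\section{Obstructions on the dimension of Anosov subgroups}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We first reduce to the setting of Section \ref{sec:cone}. By Selberg's lemma we may assume that $\Gamma$ is torsion-free, and we may assume that $\cd\Gamma\geq2$. By the theorems of Grushko and Stallings, $\Gamma$ is the free product of a free group and of finitely many one-ended groups. One of these has the same cohomological dimension as $\Gamma$. Free factors are undistorted, hence $P_1$-Anosov. So we may assume that $\Gamma$ is one-ended.

Then $\Lambda$ is connected, and by (F2) it is positive or negative. Suppose that it is positive. Represent the chosen half-lines by vectors $n+e$, with $n\in V^+$ and $e\in V^-$ of norm one. Two distinct such vectors satisfy $\langle e,e'\rangle<\langle n,n'\rangle\leq1$. So $\Lambda$ embeds in the unit sphere of $V^-$. By (F3) we get $\cd\Gamma\leq q$, and the theorem holds.

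We may therefore assume that $\Lambda$ is negative. By Theorem \ref{th:C}, after passing to a subgroup of index at most two, $\Gamma$ preserves a complete spacelike cone. Let $Y$ and $W$ be the fields of Propositions \ref{prop:Y} and \ref{prop:W}, and set
\[
Z=Y+\frac4{(q+2)^2}\,W.
\]
The coefficient is chosen so that the terms containing the defect cancel. For every $j$-plane $\A$,
\[
\dv_\A Z\leq\frac{p-(1+\varepsilon_q)j}2+q^2\Big(\frac32+\frac{2(p+2)}{j(q+2)}+\frac{4\sqrt2}{(q+2)^2}\Big).
\]
Let $j$ be the least integer such that $(1+\varepsilon_q)j\geq p+5q^2$. Since $\varepsilon_q\leq1/8$, we have $(p+2)/j\leq9/8$. Hence
\[
\dv_\A Z\leq q^2\Big(-\frac52+\frac32+\frac9{16}+\frac{\sqrt2}4\Big)<-\frac{q^2}{20}.
\]
By Lemma \ref{lem:flow} we get $\cd\Gamma<j$, which means that $(1+\varepsilon_q)\cd\Gamma<p+5q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The group $\Gamma$ is $P_1$-Anosov and $P_q$-Anosov. Let $H$ be the stabilizer of a line of the standard negative $q$-plane; the function $\lambda_q$ vanishes on $H$. If $C\subset\HH^{p,q-1}$ is compact, the elements $g$ with $gC\cap C\neq\emptyset$ lie in $C'HC'$ for some compact set $C'\subset\SO_0(p,q)$. So $\lambda_q$ is bounded on these elements, and only finitely many of them belong to $\Gamma$. Thus $\Gamma$ acts properly on $\HH^{p,q-1}$, and Theorem \ref{th:B} applies.
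\end{proof}

\begin{remark}
Properness was used only to find a Borel fundamental domain, and null sets play no role in the construction of $Y$. So a torsion-free $P_1$-Anosov subgroup with $(1+\varepsilon_q)\cd\Gamma\geq p+5q^2$ has no measurable fundamental domain in $\HH^{p,q-1}$, even up to a null set.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A single root}

Neither root can be removed from Theorem \ref{th:A}. A uniform lattice of $\SO_0(p,1)\subset\SO_0(p,q)$ is $P_1$-Anosov and has dimension $p$. Uniform lattices of $\mathrm U(n,1)\subset\SO_0(2n,2)$ and of $\mathrm{Sp}(n,1)\subset\SO_0(4n,4)$, with $n\geq2$, are $P_q$-Anosov and also have dimension $p$. The first family carries the field $W$, and its tangent planes have a large defect. The other two carry the field $Y$, and their tangent planes have defect zero.

\subsection{Transverse spheres}

The following is a variant of the spinor spheres of Evans--Riestenberg \cite{ER25}. Its hypothesis holds whenever $p$ is divisible by a suitable power of two, depending only on $q$.

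\begin{proposition}\label{prop:sphere}
Let $p>q$. Assume that there is a linear map $c:\R^q\to\End(\R^p)$ such that $c(e)$ is orthogonal for every unit vector $e$. Then $\SO_0(p,q)/P_{1,\dots,q}$ contains a smooth transverse sphere of dimension $p-1$, whose lines form a negative set.
\end{proposition}

\begin{proof}
For a unit vector $u\in\R^p$ and $1\leq k\leq q$, let $F^k(u)=\{c(e)u+e: e\in\R^k\}$. These subspaces form a full isotropic flag. For $u\neq u'$ and $e\neq0$,
\[
B\big(c(e)u+e,\,c(e)u'+e\big)=|e|^2\big(\langle u,u'\rangle-1\big)<0.
\]
So no nonzero vector of $F^k(u)$ is orthogonal to $F^k(u')$, and the two flags are transverse. The same inequality shows that the lines $F^1(u)$ form a negative set.
\end{proof}

For these values of $p$, transversality allows limit sets of dimension $p-1$ in the full flag variety. By Theorem \ref{th:A}, for fixed $q$ and large $p$, no transverse set of dimension close to $p-1$ is the limit set of a $P_{1,\dots,q}$-Anosov subgroup.

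\begin{thebibliography}{GGKW17}

\bibitem[BCG95]{BCG95} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995).

\bibitem[BK25]{BK25} J. Beyrer and F. Kassel, \emph{$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces}, Geom. Funct. Anal. 35 (2025).

\bibitem[BM91]{BM91} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).

\bibitem[BPS19]{BPS19} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).

\bibitem[CMW23]{CMW23} C. Connell, D. B. McReynolds and S. Wang, \emph{The natural flow and the critical exponent}, arXiv:2302.12665.

\bibitem[CT20]{CT20} R. Canary and K. Tsouvalas, \emph{Topological restrictions on Anosov representations}, J. Topol. 13 (2020).

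\bibitem[Dey22]{Dey22} S. Dey, \emph{On Borel Anosov subgroups of $\mathrm{SL}(d,\mathbb R)$}, arXiv:2208.02109.

\bibitem[DGK18]{DGK18} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Convex cocompactness in pseudo-Riemannian hyperbolic spaces}, Geom. Dedicata 192 (2018).

\bibitem[DGR23]{DGR23} S. Dey, Z. Greenberg and J. M. Riestenberg, \emph{Restrictions on Anosov subgroups of $\mathrm{Sp}(2n,\mathbb R)$}, arXiv:2304.13564.

\bibitem[ER25]{ER25} P. Evans and J. M. Riestenberg, \emph{Transverse spheres in flag manifolds}, arXiv:2507.19306.

\bibitem[FF60]{FF60} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960).

\bibitem[GGKW17]{GGKW17} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017).

\bibitem[GK17]{GK17} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).

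\bibitem[GW12]{GW12} O. Guichard and A. Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. 190 (2012).

\bibitem[Kap09]{Kap09} M. Kapovich, \emph{Homological dimension and critical exponent of Kleinian groups}, Geom. Funct. Anal. 18 (2009).

\bibitem[KN26]{KN26} F. Kassel and A. Nolte, \emph{Topological aspects of Anosov representations}, arXiv:2612.51195.

\bibitem[KT24]{KT24} C. Kineider and R. Troubat, \emph{Connected components of the space of flags of $\mathrm{SO}_0(p,q)$ transverse to a fixed pair and restrictions on Anosov subgroups}, arXiv:2411.08679.

\bibitem[Lab06]{Lab06} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[Li26]{Li26} K. Li, \emph{A topological obstruction for Anosov representations into $\mathrm{PO}(p,q)$}, arXiv:2610.20197.

\bibitem[Roc70]{Roc70} R. T. Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

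\bibitem[Sim08]{Sim08} S. Simons, \emph{From Hahn--Banach to monotonicity}, Lecture Notes in Math. 1693, Springer, 2008.

\bibitem[Sva03]{Sva03} B. F. Svaiter, \emph{Fixed points in the family of convex representations of a maximal monotone operator}, Proc. Amer. Math. Soc. 131 (2003).

\end{thebibliography}

\end{document}
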